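# K3 discriminants and the Schwarz lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikulin proved that, for infinitely many degrees $n$, the discriminant in the moduli space of K3 surfaces of degree $n$ is not the zero set of an automorphic form. Looijenga extended this to every even $n\ge4$. We give a short self-contained proof of this sharp statement. It uses only linear algebra, the maximum modulus principle and the Schwarz lemma in one variable.

## 1. The theorem and its history

Let $n$ be a positive even integer. Consider the positive definite lattice
$$K=E_8\oplus E_8\oplus\mathbb Zv,\qquad (v,v)=n,$$
and put
$$T=U\oplus U\oplus K(-1),$$
where $U$ is the hyperbolic plane. The lattice $T$ has signature $(2,19)$. It is the period lattice of K3 surfaces of degree $n$, that is, the orthogonal complement of a primitive vector of square $n$ in the K3 lattice. We write $x\cdot y$ for the form on $T$ and $(x,y)$ for the positive form on $K$. Both are extended $\mathbb C$-bilinearly.

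Let $\Omega^\bullet$ be one of the two complex conjugate components of
$$\{\omega\in T\otimes\mathbb C:\ \omega\cdot\omega=0,\ \ \omega\cdot\bar\omega>0\}.$$
This is the cone over the type IV domain of $T$. The *discriminant* is the set of $\omega\in\Omega^\bullet$ orthogonal to some $\delta\in T$ with $\delta\cdot\delta=-2$.

An *automorphic form* is a homogeneous holomorphic function $\Phi$ on $\Omega^\bullet$ that is invariant under some finite index subgroup $G\subset O(T)$ preserving $\Omega^\bullet$. We also allow a unitary character, since only the invariance of $|\Phi|$ will be used. The group, the weight and the multiplicities of the zeros are arbitrary.

**Theorem.** *For every even $n\ge4$, the discriminant is not the zero set of an automorphic form.*

This contains the main theorem of Nikulin's paper [N, Theorem 2.1], which asserts the same for arbitrarily large $n$. The range is sharp: for $n=2$ the discriminant is the zero set of a form of weight $75$ [BKPS, Example 2.1].

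### Earlier proofs

* **Nikulin** [N] obtains infinitely many $n$. He uses his embedding theorem for lattices to find a sublattice without $(-2)$-vectors. He then chooses a polarization off a locally finite family of walls, and applies the Koecher principle on the corresponding subdomain. Gritsenko and Nikulin later obtained all sufficiently large $n$; see the account in [W1, §3.2].

* **Looijenga** [L, §3] obtains all even $n\ge 4$. He determines when an arrangement supports a Cartier divisor along a one-dimensional Baily–Borel boundary component, using line bundles on abelian torsors and their Riemann forms. Given this criterion, the theorem follows quickly because the roots of $K$ do not span $K\otimes\mathbb Q$. Bruinier and Freitag [BF] studied closely related local obstructions.

* **Wang** [W1, §3.2], [W2, Theorem 6.2 and §8] gives two further proofs, which also exclude nonconstant forms vanishing on only part of the discriminant. Both combine Bruinier's converse theorem for Borcherds products with identities for Jacobi forms.

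### What is new

The statement is Looijenga's; the contribution here is the proof. We keep his choice of cusp and his observation that $v$ is orthogonal to all roots of $K$. We replace the theory of divisors at the boundary by an estimate on two discs through one point. On the first disc $\Phi$ has no zeros, so its value at the point is bounded away from $0$. On the second, the Schwarz lemma forces that value to tend to $0$ as the discs grow.

The proof needs no compactification, Koecher principle, Fourier expansion, line bundle, theta function or Borcherds product. It quotes no result about automorphic forms. The transvections in Step 2 are Eichler's, and applying the maximum principle near a cusp is in the spirit of the pseudoconcavity method of Andreotti and Grauert [AG].

Section 2 is the whole proof. Section 3 is a supplement, showing that the same argument gives Looijenga's general necessary condition.

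## 2. Proof of the theorem

Let $n\ge4$, and suppose that the zero set of an automorphic form $\Phi$ is the discriminant.

A *root* is a vector $r\in K$ with $(r,r)=2$. The roots form a finite nonempty set. Since $n\ge4$, they all lie in $E_8\oplus E_8$ and so are orthogonal to $v$. Choose a small vector $z_0\in K\otimes\mathbb R$ orthogonal to no root, so that $0<|(r,z_0)|<1$ for all roots $r$. On the complex line $\ell=z_0+\mathbb Cv$ we then have
$$(r,z)\notin\mathbb Z[i]\qquad\text{for all }z\in\ell\text{ and all roots }r.\tag{1}$$

**Coordinates.** Let $e_1,f_1$ and $e_2,f_2$ be the standard isotropic bases of the two copies of $U$, with $e_j\cdot f_j=1$. Put $e=e_1+ie_2$ and $f=f_1+if_2$, so that $f\cdot e=0$ and $f\cdot\bar e=2$. The solutions of
$$\omega\cdot\omega=0,\qquad \omega\cdot e_1=1,\qquad\omega\cdot e_2=i\tag{2}$$
are exactly the vectors
$$\omega(z,w)=f+z+\tfrac14\bigl(w\,e+(z,z)\,\bar e\bigr),\qquad z\in K\otimes\mathbb C,\quad w\in\mathbb C.$$
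Write $|z|^2=(z,\bar z)$, and define the *height*
$$h=\omega\cdot\bar\omega=\operatorname{Re}w-|z|^2.$$

The set of $(z,w)$ with $h>0$ is convex, so the corresponding vectors lie in one component of the cone. After changing the signs of $e_2$ and $f_2$ if necessary, this component is $\Omega^\bullet$. Thus
$$F(z,w)=\Phi(\omega(z,w))$$
is holomorphic on $\{h>0\}$. The vector $\omega(0,w)$ is orthogonal to the roots of $K$, so
$$F(0,w)=0.\tag{3}$$

**Step 1. If $z\in\ell$ and $h\ge5$, then $F(z,w)\ne0$.**

Otherwise $\omega=\omega(z,w)$ is orthogonal to some $\delta\in T$ with $\delta\cdot\delta=-2$. The vectors $x=\operatorname{Re}\omega$ and $y=\operatorname{Im}\omega$ are orthogonal, and each has square $h/2$. Their orthogonal complement in $T\otimes\mathbb R$ is therefore negative definite, and it contains $\delta$.

By (2), this complement also contains $e_1-2x/h$ and $e_2-2y/h$, each of square $-2/h$. The Cauchy–Schwarz inequality gives
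$$(\delta\cdot e_j)^2\le 2\cdot\frac2h<1\qquad(j=1,2).$$
So both integers $\delta\cdot e_j$ vanish. Hence $\delta=pe_1+qe_2+r$ with $p,q\in\mathbb Z$ and $r$ a root. Now $\delta\cdot\omega=0$ reads $(r,z)=p+iq$, contradicting (1).

**Step 2. There are constants $c,C>0$ such that**
$$|F|\le C\ \text{ on }\{h=5\},\qquad\quad |F|\ge c\ \text{ on }\{h=5,\ z\in\ell\}.\tag{4}$$

For $u,a\in T$ with $u\cdot u=u\cdot a=0$, the transvection
$$t_{u,a}(\xi)=\xi+(\xi\cdot u)\,a-(\xi\cdot a)\,u-\tfrac12(a\cdot a)(\xi\cdot u)\,u$$
belongs to $O(T)$. Indeed, it is integral because $T$ is even, and expanding the square shows that it is an isometry.

For $a\in K$, the transvections $t_{e_1,a}$, $t_{e_2,a}$ and $t_{e_2,e_1}$ fix $e_1$ and $e_2$. They therefore permute the solutions of (2), and they preserve $h$. From the formula:

* $t_{e_1,a}$ replaces $z$ by $z+a$;
* $t_{e_2,a}$ replaces $z$ by $z+ia$;
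* $t_{e_2,e_1}$ adds $ie$ to $\omega$, so it sends $(z,w)$ to $(z,w+4i)$.

Their $m$-th powers lie in $G$, where $m=[O(T):G]!$. So, without changing $h$ or $|F|$, we can first translate $z$ by any element of the lattice $m(K+iK)$, and then move $\operatorname{Im}w$ into $[0,4m]$.

On $\{h=5\}$ we have $\operatorname{Re}w=|z|^2+5$. Hence $|F|$ takes all its values on this set already on a compact subset, which gives $C$. Using only translations by $m\mathbb Z[i]v$, which preserve $\ell$, we get the same conclusion for $\{h=5,\ z\in\ell\}$. By Step 1, $F$ has no zeros on that set, which gives $c$.

**Step 3. Two discs.**

For $R>|z_0|$ put
$$F_R(z)=F(z,\,R^2+5).$$
The point $(z,R^2+5)$ has height at least $5$ when $|z|\le R$, and height exactly $5$ when $|z|=R$. So $F_R$ is holomorphic near the closed ball $|z|\le R$, and (4) applies on its boundary sphere.

The line $\ell$ meets the ball in a disc containing $z_0$. By Step 1, $F_R$ has no zeros on this disc, and $|F_R|\ge c$ on its boundary circle. The maximum principle for $1/F_R$ gives
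$$|F_R(z_0)|\ge c.$$

The line $\mathbb Cz_0$ meets the ball in a disc of radius $R$ centred at $0$. We have $|F_R|\le C$ on its boundary circle, hence on the whole disc, and $F_R(0)=0$ by (3). The Schwarz lemma gives
$$|F_R(z_0)|\le \frac{C\,|z_0|}{R}.$$

Since $c$, $C$ and $z_0$ do not depend on $R$, these inequalities are incompatible for large $R$. This proves the theorem. $\qquad\blacksquare$

## 3. Supplement: other lattices and arrangements

The same proof gives Looijenga's necessary condition [L, §3] for an arrangement to be the zero set of an automorphic form. It applies in particular to lattice-polarized K3 surfaces.

**Proposition.** *Let $T$ be any even lattice of signature $(2,d)$ with $d\ge3$, and let $J\subset T\otimes\mathbb Q$ be a totally isotropic plane. Let $\Delta\subset T$ be a set of vectors with $-B\le\delta\cdot\delta<0$ for a fixed $B>0$. Suppose that $\Omega^\bullet\cap\bigcup_{\delta\in\Delta}\delta^\perp$ is the zero set of an automorphic form. Then $\Delta\cap J^\perp$ is either empty or spans $J^\perp/J$.*

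*Proof.* Choose a basis $e_1,e_2\in T$ of $J$. Choose $f_1,f_2\in T\otimes\mathbb Q$ so that $e_1,f_1$ and $e_2,f_2$ are standard bases of two orthogonal rational hyperbolic planes. Let $K(-1)$ be the sublattice of $T$ orthogonal to these four vectors. Define $h$, $F$ and the transvections as before, and replace the height $5$ by $h_0=2B+1$.

The inequality of Step 1 becomes $(\delta\cdot e_j)^2\le2B/h$. So for $h\ge h_0$, only vectors $\delta\in\Delta\cap J^\perp$ produce zeros of $F$. Write these vectors as $\delta=pe_1+qe_2+r$ with $p,q\in\mathbb Q$ and $0\ne r\in K\otimes\mathbb Q$. Let $A\subset K\otimes\mathbb C$ be the union of the corresponding countably many affine hyperplanes $(r,z)=p+iq$. For $h\ge h_0$, we have $F(z,w)=0$ if and only if $z\in A$.

Suppose that $\Delta\cap J^\perp$ is nonempty and does not span $J^\perp/J$. Then some nonzero $v\in K$ is orthogonal to all the vectors $r$. Choose $z_1\in A$ and $z_0\notin A$. The line $\ell=z_0+\mathbb Cv$ misses $A$, so Step 2 gives constants $c,C>0$ as before.

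Put $F_R(z)=F(z,R^2+h_0)$, so that $F_R(z_1)=0$. Apply the maximum principle to $1/F_R$ on $\ell$ as in Step 3. Apply the Schwarz lemma to $F_R$ on the disc of radius $R-|z_1|$ centred at $z_1$ in the line through $z_1$ and $z_0$. For large $R$ we obtain
$$c\le|F_R(z_0)|\le\frac{C\,|z_0-z_1|}{R-|z_1|},$$
which is impossible as $R\to\infty$. $\qquad\blacksquare$
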